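\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\udl}{\underline}
\newcommand{\ovl}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Sharp exploration thresholds for stochastic mirror descent\\ in nonparametric adaptive importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MIDAS algorithm of Bianchi, Delyon, Portier and Priser approximates a density $f$ by a kernel mixture whose importance weights are raised to a fixed power $\eta$. A vanishing proportion $\lambda_n$ of the particles is drawn from a safe density. We determine how small this proportion can be. Under mild regularity conditions, we give two explicit criteria, one for almost sure convergence in total variation and one for locally uniform convergence, and we show that both are necessary when the kernel has compact support. They express that a family of random balls covers almost all of the space, or all of it. For such kernels and polynomial tuning sequences, this gives the exact region of convergence, boundary included, for every $\eta\in(0,1]$. With the Gaussian kernel, steps $1/n$, bandwidths $n^{-1/(d+4)}$ and $\eta<1$, the safe density can be dropped if and only if $\eta\ge1/3$. We also prove the conjectured convergence of the subsampling variant.
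\end{abstract}

\section{Introduction}

Let $f$ be a probability density on $\bR^d$ that can be evaluated pointwise, up to a constant factor. \textit{Adaptive importance sampling} draws a particle $X_{n+1}$ from a density $q_n$, gives it the weight $w_{n+1}=f(X_{n+1})/q_n(X_{n+1})$, and uses it to improve $q_n$. In the MIDAS algorithm of \cite{BDPP}, the update is a stochastic approximation of the \textit{mirror descent} step $q\mapsto f^\eta q^{1-\eta}$. A kernel of bandwidth $b_{n+1}$ and mass $\gamma_{n+1}w_{n+1}^\eta$ is placed at the new particle. The resulting estimate is then mixed, in proportion $\lambda_{n+1}$, with a fixed safe density $q_0$.

The main theorem of \cite{BDPP} states that $q_n\to f$ almost surely, uniformly on compact sets, when $\sum\gamma_n^2<\infty$ and
\begin{equation}\label{eq:old}
\frac{n\gamma_n^2\log n}{(\lambda_nb_n^d)^{\max(1,\,2-2\eta)}}\to0 .
\end{equation}
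This condition is most demanding for small learning rates, which are the ones recommended there for multimodal targets. With the usual choices $\gamma_n=1/n$ and $b_n=n^{-1/(d+4)}$, no sequence $(\lambda_n)$ satisfies it when $\eta=1/4$ and $d\ge8$. The authors of \cite{BDPP} expect that it can be weakened for $\eta<1/2$, and they conjecture that their subsampling variant converges too. Our aim is to replace \eqref{eq:old}, for every $\eta$, by the right condition.

\textbf{Related algorithms.} The mixture of a weighted kernel estimate and a safe density is studied in \cite{DP} for $\eta=1$, with rates of convergence and with subsampling. Tempered weights are used in \cite{Dai} with a learning rate tending to $0$, and in \cite{KP} with a learning rate tending to $1$. The consistency results of \cite[Lemma 4]{DP} and \cite{KP} assume that $n\lambda_nb_n^d/\log n\to\infty$. Like \eqref{eq:old}, this means that the safe density alone puts many particles in every ball of radius $b_n$. A different exploration mechanism, based on Markov kernels, is proposed in \cite{EM2C}, where contraction is proved for the idealized iterates.

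\textbf{Contribution and related results.} We show that much less is needed from $q_0$, because the algorithm explores by itself. Set
\begin{equation}\label{eq:R}
\theta=\frac{\eta}{1+\eta},\qquad N_n=\frac{b_n^d}{\gamma_n},\qquad
R_n=\min\Big(1,\sum_{i>n}\gamma_ib_iN_i^\theta\Big),\qquad S_n=\sum_{i=0}^n\lambda_iR_i^d .
\end{equation}
The descendants of one particle drawn from $q_0$ at time $n$ fill a ball whose radius is of order $R_n$, which is much larger than $b_n$. Provided that no single weight is too large, convergence in total variation holds when $S_n$ is unbounded, and locally uniform convergence holds when $S_n/\log(2/R_n)$ is unbounded (Theorem~\ref{th:main}). For compactly supported kernels, both conditions are necessary (Theorem~\ref{th:nec}). Theorem~\ref{th:main} contains the theorem of \cite{BDPP}, does not require $\sum\gamma_n^2<\infty$, and extends the uniform convergence to $\bR^d$ when $f$ vanishes at infinity. The subsampling variant is treated in Theorem~\ref{th:sub}.

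Seeds that grow into balls are the subject of the Johnson--Mehl model, see \cite{Chiu}. The gap between covering almost every point and covering every point is that of Dvoretzky's problem, and we borrow from it Billard's second moment method \cite{Kahane}. Fronts whose speed is a negative power of the noise level also occur in reaction-diffusion equations with a non-Lipschitz drift \cite{BMS}, though the model and the exponent are different. Finally, we identify the limit of $q_n$ through infima and suprema over small balls, as is done in \cite{BDPP}.

\textbf{Outline.} Section~\ref{s2} recalls the algorithm. Section~\ref{s3} states the results and explains the exponent $\theta$. Section~\ref{s4} deals with the removal of the safe density and with subsampling, and Section~\ref{s5} lists what is left open. The proofs are in the Appendix.

\section{The algorithm}\label{s2}

Fix $\eta\in(0,1]$ and two densities $q_0$ and $K$ on $\bR^d$, and write $K_b(x)=b^{-d}K(x/b)$. For $n\ge1$, let $b_n>0$, $\lambda_n\in[0,1]$ and $\gamma_n\in(0,1)$; the value $\gamma_1=1$ is also allowed. Put $\lambda_0=1$ and $g_0=0$. Given the past $\cF_n$, the particle $X_{n+1}$ has density $q_n$, and
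\begin{align}
w_{n+1}&=f(X_{n+1})/q_n(X_{n+1}),\nonumber\\
g_{n+1}&=(1-\gamma_{n+1})g_n+\gamma_{n+1}w_{n+1}^\eta K_{b_{n+1}}(\cdot-X_{n+1}),\label{eq:g}\\
q_{n+1}&=(1-\lambda_{n+1})\,g_{n+1}/Z_{n+1}+\lambda_{n+1}q_0,\qquad Z_{n+1}=\textstyle\int g_{n+1}.\label{eq:q}
\end{align}
As long as $Z_n=0$, we take $q_n=q_0$. Multiplying $f$ by a constant does not change the policy $(q_n)$, so we always suppose that $\int f=1$.

\section{Main results}\label{s3}

\subsection{Almost sure convergence}

The first two assumptions are those of \cite{BDPP}. A pair $(f,q_0)$ that satisfies the first one is called \emph{admissible}.

\begin{assumption}\label{h:f}
The densities $f$ and $q_0$ are bounded and continuous. For some $c_0,r>0$, we have $q_0\ge c_0f$ and $\int_{\|x\|>t}f=O(t^{-r})$ as $t\to\infty$.
\end{assumption}

\begin{assumption}\label{h:K}
The density $K$ is Lipschitz, $K(0)>0$, and $(1+\|x\|)^{d+r}K(x)$ is bounded for some $r>0$.
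\end{assumption}

The next one is a part of Assumption 3 of \cite{BDPP}. It allows $\gamma_n=C(n+n_0)^{-\alpha}$ with any $\alpha\in(0,1)$, or with $\alpha=1$ and $C\ge1$.

\begin{assumption}\label{h:seq}
The sequences $(\gamma_n)$, $(b_n)$, $(\lambda_n)$ are nonincreasing and tend to $0$. For large $n$, $\gamma_n-\gamma_{n+1}\le\gamma_n\gamma_{n+1}$.
\end{assumption}

The number $N_n$ in \eqref{eq:R} is the effective number of particles in a ball of radius $b_n$. We ask that it grow faster than a power of $\log n$.

\begin{assumption}\label{h:reg}
$\inf_nb_{2n}/b_n>0$ and $N_n^\theta/\log n\to\infty$.
\end{assumption}

We consider two conditions on exploration,
\begin{gather}
\sup_nS_n=\infty,\tag{E1}\label{E1}\\
\sup_n\frac{S_n}{\log(2/R_n)}=\infty,\tag{E2}\label{E2}
\end{gather}
and two conditions that limit the influence of a single weight,
\begin{gather}
\frac{\lambda_n^\eta}{\gamma_n\log n}\to\infty\quad\text{or}\quad\sum_n(\gamma_n\log n)^{1/\eta}<\infty,\tag{W1}\label{W1}\\
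\frac{\lambda_n^\eta N_n}{\log n}\to\infty .\tag{W2}\label{W2}
\end{gather}
In each pair the second condition implies the first. Condition \eqref{W1} always holds when $\gamma_n=O(1/n)$ and $\eta<1$.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{h:f}--\ref{h:reg} hold. The following statements are true almost surely.
\begin{enumerate}[i)]
\item Under \eqref{E1} and \eqref{W1}, $\int|q_n-f|\to0$.
\item Under \eqref{E2} and \eqref{W1}, $q_n\to f$ uniformly on the compact subsets of $\{f>0\}$.
\item Under \eqref{E2} and \eqref{W2}, $q_n\to f$ uniformly on all compact sets, and uniformly on $\bR^d$ if $f$ vanishes at infinity.
\end{enumerate}
All three conclusions also hold under Assumptions~\ref{h:f}--\ref{h:seq} and the single condition
\begin{equation}\label{D}
\frac{\gamma_n\log n}{\lambda_nb_n^d}\to0 .\tag{D}
\end{equation}
\end{theorem}

Since $\inf_n n\gamma_n>0$ under Assumption~\ref{h:seq}, condition \eqref{eq:old} implies \eqref{D}. The last assertion therefore contains \cite[Theorem 1]{BDPP}, and it already removes the distinction between $\eta<1/2$ and $\eta\ge1/2$.

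\subsection{Necessity of the conditions}

Observe that either $R_n=1$ for all $n$, or $R_n\to0$. In the first case, \eqref{E1} and \eqref{E2} both reduce to $\sum\lambda_n=\infty$.

\begin{theorem}\label{th:nec}
Let Assumptions~\ref{h:K}--\ref{h:reg} hold, and let $K$ have compact support. In each case below, there is an admissible pair for which the stated convergence of $q_n$ to $f$ fails with positive probability:
\begin{enumerate}[i)]
\item convergence in $L_1$, if \eqref{E1} does not hold;
\item uniform convergence on the compact subsets of $\{f>0\}$, if \eqref{E2} does not hold;
\item convergence in $L_1$, if $\lambda_n^\eta/\gamma_n$ is bounded;
\item uniform convergence on compact sets, if $\lambda_n^\eta N_n$ is bounded.
\end{enumerate}
When $R_n\to0$, the failure in i) and ii) is almost sure, and it occurs for every admissible pair such that $f>0$ everywhere and $q_0$ vanishes at infinity.
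\end{theorem}

The two theorems together give exact criteria.

\begin{coro}\label{cor:exact}
Let Assumptions~\ref{h:K}--\ref{h:reg} hold, with $K$ compactly supported, $\gamma_n=O(1/n)$ and $\eta<1$. Then $q_n\to f$ in $L_1$ almost surely for every admissible pair if and only if \eqref{E1} holds. The same equivalence holds between uniform convergence on the compact subsets of $\{f>0\}$ and \eqref{E2}.
\end{coro}

We write $x_n\asymp y_n$ when $x_n/y_n$ stays between two positive constants.

\begin{coro}\label{cor:power}
Let Assumptions~\ref{h:K} and \ref{h:seq} hold, with $K$ compactly supported and $\eta\in(0,1]$. Suppose that $\gamma_n\asymp n^{-\alpha}$, $b_n\asymp n^{-\beta}$ and $\lambda_n\asymp n^{-\kappa}$, where $0<d\beta<\alpha\le1$ and $\kappa>0$. Set
\[
\zeta=\alpha+\beta-1-\theta(\alpha-d\beta),\qquad\kappa_c=1-d\max(\zeta,0).
\]
\begin{enumerate}[i)]
\item $q_n\to f$ in $L_1$, almost surely for every admissible pair, if and only if $\kappa\le\kappa_c$ and $\eta\kappa<\alpha$.
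\item $q_n\to f$ uniformly on compact sets, almost surely for every admissible pair, if and only if $\eta\kappa<\alpha-d\beta$ and either $\kappa<\kappa_c$ or $\kappa=\kappa_c=1$.
\end{enumerate}
\end{coro}

Indeed, here $\gamma_nb_nN_n^\theta\asymp n^{-1-\zeta}$, so that $R_n\asymp n^{-\max(\zeta,0)}$. For comparison, \eqref{eq:old} reads $\max(1,2-2\eta)(\kappa+d\beta)<2\alpha-1$. When $\alpha=1$ and $\beta=1/(d+4)$, it allows at best $\kappa<4/(d+4)$, whereas $\kappa_c=1$ in every dimension as soon as $\eta\ge1/3$.

\subsection{Sketch of the proof}

The following computation is only a guide to the Appendix. Measure time by $\sum\gamma_i$, and consider a cube of side $b$ on which the policy is of order $u$. Particles fall in it at rate $Nu$. Each has a tempered weight of order $u^{-\eta}$, and so raises $g$ by $u^{-\eta}/N$ on the adjacent cubes. The level $u$ reproduces itself when $u^{-\eta}/N=u$, that is, when $u=N^{-1/(1+\eta)}$. The explored region then gains a cube at rate $Nu=N^\theta$, and its boundary moves at speed $bN^\theta$. Integrating this speed from step $n$ onwards gives $R_n$.

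To bound the speed from below, we truncate the weights and compare sums of nonnegative terms with their compensators. To bound it from above, we follow lines of descent. The expected value of $w^\theta$ for the children of a particle is bounded by a multiple of $w^{\eta(1-\theta)}$ for that particle. The exponent $\theta$ is exactly the solution of $\eta(1-\theta)=\theta$, so this estimate can be iterated along a line. What remains is a covering problem for balls of radius $R_n$ that appear with probability $\lambda_n$.

\section{Practical considerations}\label{s4}

\subsection{Removing the safe density}

With a Gaussian kernel, the first particles keep a small influence on the whole space. This may be all the exploration that is needed.

\begin{theorem}\label{th:gauss}
Let Assumptions~\ref{h:f} and \ref{h:seq} hold. Let $K$ be Gaussian, $\eta<1$, $\gamma_n=1/(n+n_0)$ with $n_0\ge0$, and $b_n\asymp n^{-\beta}$ with $0<\beta<1/d$. Set $\beta_c=1/(d+1+1/\eta)$.
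\begin{enumerate}[i)]
\item If $\beta\le\beta_c$, then almost surely $q_n\to f$ in $L_1$ and uniformly on the compact subsets of $\{f>0\}$. This holds even if $\lambda_n=0$ for all $n\ge1$.
\item Let $\beta>\beta_c$, let $f>0$ everywhere, and let $\lambda_n\asymp n^{-\kappa}$, where $\kappa=\infty$ stands for $\lambda_n=0$. The probability that $q_n\to f$ in $L_1$ is $1$ if $\kappa\le(1-d\beta)(1+d\theta)$, and $0$ otherwise.
\end{enumerate}
\end{theorem}

For $\beta=1/(d+4)$, the first case occurs exactly when $\eta\ge1/3$.

\subsection{Subsampling variant}

Write $g_n=\sum_{i\le n}a_{i,n}w_i^\eta K_{b_i}(\cdot-X_i)$, where $a_{i,n}=\gamma_i\prod_{j=i+1}^n(1-\gamma_j)$. At step $n$, the subMIDAS algorithm of \cite{BDPP} draws independent indices $\iota_1,\dots,\iota_{\ell_n}$, each equal to $i$ with probability $a_{i,n}w_i^\eta/Z_n$, and forms
\[
q_n^*=\frac{1-\lambda_n}{\ell_n}\sum_{k=1}^{\ell_n}K_{b_{\iota_k}}(\cdot-X_{\iota_k})+\lambda_nq_0,
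\]
with $q_n^*=q_0$ if $Z_n=0$. It then draws $X_{n+1}$ from $q_n^*$ and sets $w_{n+1}=f(X_{n+1})/q_n^*(X_{n+1})$. The functions $g_n$ and $q_n$ are still defined by \eqref{eq:g} and \eqref{eq:q}.

\begin{theorem}\label{th:sub}
Let Assumptions~\ref{h:f}--\ref{h:seq} and \eqref{D} hold. If $\ell_nb_n^d\to\infty$, the three conclusions of Theorem~\ref{th:main} hold for subMIDAS. If $\ell_nb_n^d/\log n\to\infty$, then also $q_n^*\to f$ almost surely, uniformly on compact sets.
\end{theorem}

\section{Possible extensions}\label{s5}

For general sequences, a factor $\log n$ separates the weight conditions \eqref{W1} and \eqref{W2} from the cases iii) and iv) of Theorem~\ref{th:nec}. This gap has no effect on Corollaries~\ref{cor:exact} and~\ref{cor:power}, but we have not closed it. We prove no converse for kernels with polynomial tails, whose long jumps should speed up exploration, nor for subMIDAS. Rates of convergence for a fixed $\eta<1$ are not addressed here.

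\begin{thebibliography}{9}
\bibitem{Freedman} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.} 1, 1973.
\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Notation}\label{s:not}

The letters $c$ and $C$ denote positive constants that may change from line to line. They are deterministic unless we say otherwise. The ball $B(x,s)$ is open, and $|Q|$ is the volume of $Q$. We fix $\delta_K>0$ such that $K(x)\ge K(0)/2$ for $\|x\|\le\delta_K$. The only concentration inequality we use is Lemma~\ref{l:chernoff}, in Appendix~\ref{s:tech}.

Let $\psi_{m+1}^n=\prod_{j=m+1}^n(1-\gamma_j)$. Then $a_{i,n}=\gamma_i\psi_{i+1}^n$, $Z_n=\sum_{i\le n}a_{i,n}w_i^\eta$, and $\sum_{m<i\le n}a_{i,n}=1-\psi_{m+1}^n$. For large $i$, Assumption~\ref{h:seq} gives $\gamma_{i+1}^{-1}\le\gamma_i^{-1}+1$, or equivalently $a_{i,n}\le a_{i+1,n}$. Hence
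\begin{equation}\label{eq:basic}
\gamma_n\ge c/n,\qquad\psi_{i+1}^n\le Ci/n,\qquad a_{i,n}\le C\gamma_n\qquad(1\le i\le n).
\end{equation}
In particular, the lower and upper limits of $\sum_ia_{i,n}x_i$ lie between those of $(x_n)$. We shall also use
\begin{equation}\label{eq:w}
\bE(w_{n+1}\1_{X_{n+1}\in E}|\cF_n)\le\int_Ef,\qquad c_0\lambda_nw_{n+1}\le1 .
\end{equation}
By Jensen's inequality, $\bE w_n^s\le1$ for $s\in(0,1]$, and so $\bE Z_n\le1$. In all our statements $N_n/\log n\to\infty$. Thus $\gamma_n\log n\to0$ and $b_n^{-d}\le Cn$. Also $N_n\le Cn$.

\textbf{Truncation.} For $M\ge1$, let $\Phi_n^M=\min(f^\eta q_n^{1-\eta},M^\eta q_n)$. For $h\ge0$,
\begin{equation}\label{eq:Phi}
\bE\big((w_{n+1}\wedge M)^\eta h(X_{n+1})\big|\cF_n\big)=\int h\,\Phi_n^M .
\end{equation}
We only use the following immediate properties of $\Phi_n^M$. They are stated with some slack, so that they remain true under subsampling. In the last two, $M$, $\phi>0$ and $v>0$ are fixed, and $x$ is any point with $f(x)\ge\phi$.
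\begin{enumerate}
\item[(P1)] $\Phi_n^M\le f^\eta q_n^{1-\eta}$. In particular $\int\Phi_n^M\le1$.
\item[(P2)] For large $n$ and all $u\le\phi/M$: if $q_n(x)\ge u$, then $\Phi_n^M(x)\ge M^\eta u/2$.
\item[(P3)] If $M\ge\phi/v$ and $q_n(x)\ge v$, then $\Phi_n^M(x)\ge\phi^\eta v^{1-\eta}-o(1)$, uniformly in $x$.
\end{enumerate}
The truncated estimate and its compensator are
\[
g_n^M=\sum_{i\le n}a_{i,n}(w_i\wedge M)^\eta K_{b_i}(\cdot-X_i)\le g_n,\qquad
\tilde g_n^M=\sum_{i\le n}a_{i,n}K_{b_i}*\Phi_{i-1}^M .
\]

\textbf{Local limits.} Set
\[
\udl q(x)=\lim_{s\downarrow0}\varliminf_n\inf_{B(x,s)}q_n,\qquad
\ovl q(x)=\lim_{s\downarrow0}\varlimsup_n\sup_{B(x,s)}q_n,\qquad G=\{\udl q>0\},
\]
and define $\udl g$ in the same way. We call $G$ the \emph{explored set}. If $\udl q\ge f\ge\ovl q$ on a compact set, then $q_n\to f$ uniformly on it, by continuity of $f$ and a finite covering.

\textbf{Blocks.} This notation is used only under Assumption~\ref{h:reg}. Starting from a large integer $n_1$, define
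\[
k_j=\lfloor1/(2\gamma_{n_j})\rfloor,\qquad n_{j+1}=n_j+k_j,\qquad I_j=\{n_j+1,\dots,n_{j+1}\}.
\]
Since $\gamma_n^{-1}\le n+C$, we have $k_j\le n_j$. For $i\in I_j$, it follows that $\frac23\gamma_{n_j}\le\gamma_i\le\gamma_{n_j}$ and $b_i\asymp b_{n_j}$. As $\frac14\le k_j\gamma_{n_j}\le\frac12$,
\begin{equation}\label{eq:block}
\tfrac12\le\psi_{n_j+1}^{n_{j+1}}\le e^{-1/6}\le\tfrac78 .
\end{equation}
Put
\[
u_j=N_{n_j}^{-1/(1+\eta)},\qquad L_j=N_{n_j}^\theta=N_{n_j}u_j=u_j^{-\eta},\qquad\rho_j=b_{n_j}L_j .
\]
Consecutive terms of each of the sequences $k_j,u_j,L_j,\rho_j$ are comparable, and $L_j/\log n_j\to\infty$. Moreover $\rho_j\asymp\sum_{i\in I_j}\gamma_ib_iN_i^\theta$, so that
\begin{equation}\label{eq:Rblock}
R_n\asymp\min\Big(1,\sum_{l\ge j}\rho_l\Big)\qquad(n\in I_j).
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}

Assumptions~\ref{h:f}--\ref{h:seq}, condition \eqref{W1} and $N_n/\log n\to\infty$ hold in every case of the theorem, since \eqref{D} implies \eqref{W2}. They are in force until the end of Section~\ref{s:upper}.

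\textbf{Step 1: Control of the mass and of the noise.}

\begin{prop}\label{p:noise}
Almost surely, $\varlimsup Z_n\le1$. Moreover, for $\varepsilon\in(0,1]$ and $p\ge1$ there is a constant $C$ such that, almost surely for large $n$, for all integers $1\le M\le n^p$ and all $\|x\|\le n^p$,
\begin{equation}\label{eq:noise}
|g_n^M(x)-\tilde g_n^M(x)|\le\varepsilon\tilde g_n^M(x)+CM^\eta\frac{\log n}{N_n}.
\end{equation}
\end{prop}

In particular, $q_n\ge g_n/4$ for large $n$, and $\udl q\ge\udl g$.

\textbf{Step 2: Exploration.}

\begin{prop}\label{p:explore}
\begin{enumerate}[i)]
\item Under \eqref{D}, $\{f>0\}\subset G$ almost surely.
\item Let Assumption~\ref{h:reg} hold. Let $(\mu_n)_{n\ge0}$ be a deterministic, positive, nonincreasing sequence such that $\varliminf\inf_Aq_n/\mu_n>0$ almost surely, for every compact $A\subset\{f>0\}$. Set $S_n^\mu=\sum_{i\le n}\mu_iR_i^d$. If $S_n^\mu$ is unbounded, then $|\{f>0\}\setminus G|=0$ almost surely. If $S_n^\mu/\log(2/R_n)$ is unbounded, then $\{f>0\}\subset G$ almost surely.
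\end{enumerate}
\end{prop}

Under \eqref{E1}, the $\lambda_n$ are positive and $q_n\ge c_0\lambda_nf$, so we may take $\mu_n=\lambda_n$.

\textbf{Step 3: A lower bound on the explored set.} Let $x\in G$ with $f(x)>0$. Take $0<v<\udl q(x)$, $0<\phi<f(x)$ and an integer $M\ge\phi/v$. On some ball $B(x,2s)$, we have $f\ge\phi$, and $q_i\ge v$ for large $i$. As $K_{b_i}*\1_{B(x,2s)}\to1$ uniformly on $B(x,s)$, property (P3) gives $\varliminf\inf_{B(x,s)}\tilde g_n^M\ge\phi^\eta v^{1-\eta}$. We apply \eqref{eq:noise}, and let $\varepsilon\downarrow0$ and $\phi\uparrow f(x)$:
\[
\udl q(x)\ge\udl g(x)\ge f(x)^\eta v^{1-\eta}\qquad\text{for all }0<v<\udl q(x).
\]
This forces $\udl q(x)\ge f(x)$, and then $\udl g(x)\ge f(x)$.

Suppose that $|\{f>0\}\setminus G|=0$. Fatou's lemma gives $\varliminf Z_n\ge1$, so $Z_n\to1$. Dominated convergence gives $\int|q_n-f|=2\int(f-q_n)^+\to0$. This proves conclusion i).

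\textbf{Step 4: An upper bound.}

\begin{prop}\label{p:upper}
Almost surely on the event $\{Z_n\to1\}$, the following hold.
\begin{enumerate}[i)]
\item $\ovl q\le f$ on every open ball $U$ such that $\max_{i\le n}w_i^\eta\1_{X_i\in U}=o(N_n/\log n)$.
\item If \eqref{W2} holds and $f$ vanishes at infinity, then $\lim_{t\to\infty}\varlimsup_n\sup_{\|x\|>t}q_n(x)=0$.
\end{enumerate}
\end{prop}

Each point of $G$ lies in a ball on which $q_n$ is eventually bounded away from $0$. The weights of the particles in that ball are bounded, so $\ovl q\le f$ on $G$. With Steps 2 and 3, this proves conclusion ii). Under \eqref{W2}, the second bound in \eqref{eq:w} shows that Proposition~\ref{p:upper}-i) applies to every ball. Since $\udl q\ge f$ is trivial where $f=0$, the convergence is uniform on all compact sets. Proposition~\ref{p:upper}-ii) completes the proof of conclusion iii).\qed

\subsection{Proof of Proposition~\ref{p:noise}}

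We first note that $\gamma_nw_n^\eta\log n\to0$ almost surely. Under the first alternative in \eqref{W1}, this follows from \eqref{eq:w}. Under the second, it follows from the Borel--Cantelli lemma and Markov's inequality, which gives $\bP(\gamma_nw_n^\eta\log n>\varepsilon)\le(\gamma_n\log n/\varepsilon)^{1/\eta}$.

We have $\psi_{i+1}^n\le C/\sqrt n$ for $i\le\sqrt n$, and $\log n\le2\log i$ for $i>\sqrt n$. Therefore $\max_{i\le n}a_{i,n}w_i^\eta=o(1/\log n)$. For large $n$, $Z_n$ is thus equal to $\sum_{i\le n}\min(a_{i,n}w_i^\eta,\varepsilon^2/\log n)$. The compensator of this sum is at most $1$. By Lemma~\ref{l:chernoff} with $t=2\log n$, the sum is eventually at most $1+3\varepsilon$. Hence $\varlimsup Z_n\le1$.

By \eqref{eq:basic}, the terms of $g_n^M(x)$ lie in $[0,CM^\eta/N_n]$. Take a grid of mesh $n^{-3}$ in $\{\|x\|\le n^p\}$. The number of pairs $(M,x)$ with $x$ in the grid is polynomial in $n$. Lemma~\ref{l:chernoff}, with $t$ a large multiple of $\log n$, gives \eqref{eq:noise} on the grid. The functions $g_n^M$ and $\tilde g_n^M$ are Lipschitz with constant $CM^\eta b_n^{-d-1}\le CM^\eta n^2$. Leaving the grid therefore costs at most $CM^\eta/n\le CM^\eta/N_n$.\qed

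\subsection{Proof of Proposition~\ref{p:explore}}

We first show that a lower bound which holds for a while holds forever.

\begin{lemma}\label{l:persist}
Let $B\subset\{f>0\}$ be a closed ball. There are constants $u_B,C_B>0$ such that the following holds almost surely, for all large $m$. Let $m'>m$ and $u$ satisfy
\[
\psi_{m+1}^{m'}\le\frac78,\qquad C_B\sup_{n\ge m'}\frac{\log n}{N_n}\le u\le u_B .
\]
If $q_i\ge u$ on $B$ for $m\le i<m'$, then $q_i\ge u$ on $B$ for all $i\ge m$.
\end{lemma}

\begin{proof}
For $x\in B$ and small $b$, the set $B\cap B(x,\delta_Kb)$ contains a ball of radius $\delta_Kb/2$. So there is $c_B>0$ such that $K_{b_i}*\1_B\ge c_B$ on $B$ for large $i$. Fix an integer $M$ with $c_BM^\eta\ge256$, and let $u_B=\min_Bf/M$.

Let $n\ge m'$, and suppose that $q_i\ge u$ on $B$ for $m\le i<n$. By (P2) and $\sum_{m<i\le n}a_{i,n}\ge1/8$, we have $\tilde g_n^M\ge c_BM^\eta u/16\ge16u$ on $B$. By \eqref{eq:noise} with $\varepsilon=1/2$,
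\[
g_n\ge8u-CM^\eta\log n/N_n\ge4u\quad\text{on }B,
\]
provided that $C_B$ is large enough. Thus $q_n\ge u$ on $B$, and the lemma follows by induction.
\end{proof}

We use the lemma simultaneously for all balls with rational centre and radius. Assume \eqref{D}. Fix a large $m$, then a much larger $m'$, and take $u=c_0\lambda_{m'}\min_Bf$. For $n\ge m'$ we have $uN_n\ge c\lambda_nN_n\ge C_B\log n$, so the lemma applies. This proves i).

We turn to ii). Fix a closed cube $A\subset\{f>0\}$, with sides parallel to the axes and dyadic rational vertices. The interiors $A^\circ$ of these countably many cubes cover $\{f>0\}$. Constants may now depend on $A$.

\textbf{Cells.} Let $h_j$ be the largest power of $2$ such that $2\sqrt d\,h_j\le\delta_Kb_{n_{j+1}}$. It is nonincreasing, and $h_j\asymp b_{n_j}$. For large $j$, the closed dyadic cubes of side $h_j$ contained in $A$ tile $A$. We call them $j$-\emph{cells}; there are at most $Cn_j$ of them. For a $j$-cell $Q$ and $i\in I_j$, set
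\[
Y_i^Q=(u_jw_i\wedge1)^\eta\,\1_{X_i\in Q}\in[0,1].
\]
Let $c_1=\min(1,\min_Af)^\eta$. We say that $Q$ \emph{has fired} by time $n\in[n_j,n_{j+1}]$ if $\sum_{n_j<i\le n}Y_i^Q\ge c_1$, and that $Q$ \emph{fires} if it has fired by time $n_{j+1}$.

If $x$ belongs to $Q$ or to a cell touching $Q$, and $X_i\in Q$, then $K_{b_i}(x-X_i)\ge cb_{n_j}^{-d}$. Also $a_{i,n}\ge\gamma_{n_j}/3$ for $i\le n$ in $I_j$, and $\gamma_{n_j}b_{n_j}^{-d}u_j^{-\eta}=u_j$. So there is $c_2\in(0,1]$ such that
\begin{equation}\label{eq:fire}
Q\text{ has fired by time }n\ \Longrightarrow\ g_n\ge c_2\max(u_j,u_{j+1})\text{ on $Q$ and on the cells touching it.}
\end{equation}

We say that $Q$ is \emph{fed} at time $i\in I_j$ if $q_{i-1}\ge c_2u_j/8$ on at least half of the volume of $Q$. In that case,
\begin{equation}\label{eq:fed}
\bE(Y_i^Q|\cF_{i-1})=\int_Q\min\big((u_jf)^\eta q_{i-1}^{1-\eta},q_{i-1}\big)\ge c|Q|u_j\ge c_3\frac{L_j}{k_j}.
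\end{equation}

For each ordered pair $(Q,Q')$ of $j$-cells, fix a shortest path $Q=Q_0,\dots,Q_\ell=Q'$ of touching cells. For $i\in I_j$, let $Y_i^{Q,Q'}=Y_i^{Q_s}$, where $Q_s$ is the first cell of the path that has not fired by time $i-1$. If there is no such cell, let $Y_i^{Q,Q'}=0$. The index $s$ is $\cF_{i-1}$-measurable. Each cell of the path contributes at most $c_1+1$, so
\begin{equation}\label{eq:path}
\sum_{i\in I_j}Y_i^{Q,Q'}\le2(\ell+1).
\end{equation}

For each of the at most $Cn_j^2$ sequences $Y=Y^Q$ or $Y=Y^{Q,Q'}$, Lemma~\ref{l:chernoff} shows that
\begin{equation}\label{eq:good}
\sum_{i\in I_j}Y_i>\frac12\sum_{i\in I_j}\bE(Y_i|\cF_{i-1})-\frac{c_3L_j}8,
\end{equation}
except on an event of probability at most $e^{-c_3L_j/16}$. Let $\Omega_J$ be the event on which \eqref{eq:good} holds for all these sequences and all $j\ge J$, and on which $q_n\ge\max(g_n/4,\mu_n/J)$ on $A$ for all $n\ge n_J$. Since $L_j/\log n_j\to\infty$, we have $\bP(\Omega_J)\uparrow1$. From now on, $J$ is large, $j\ge J$, and we work on $\Omega_J$.

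\textbf{Propagation.} Let $A_j$ be the union of the $j$-cells on which $g_{n_j}\ge c_2u_j$. By \eqref{eq:fire}, a $j$-cell that fires is contained in $A_{j+1}$. By \eqref{eq:block}, a cell $Q$ of $A_j$ is fed at all times in $I_j$.

Consider the path from such a cell $Q$ to a cell $Q'$ that does not fire. At every time $i\in I_j$, the cell $Q_s$ exists. It is fed, either because $s=0$, or because $Q_{s-1}$ has fired. By \eqref{eq:fed}, \eqref{eq:path} and \eqref{eq:good}, we get $2(\ell+1)>3c_3L_j/8$. Since $L_j\to\infty$ and $h_jL_j\asymp\rho_j$, there is $c_4>0$ such that
\[
A_{j+1}\supset\{x\in A:\operatorname{dist}(x,A_j)\le c_4\rho_j\}.
\]
As $A$ is convex, these inclusions can be iterated, and the distances add up.

Set $r_j=\frac13\min(1,c_4\sum_{l>j}\rho_l)$. For $x\in A$, let $D_j(x)$ be the union of the $j$-cells contained in $B(x,r_j)$. Since $h_j=o(r_j)$, we have $|D_j(x)|\ge cr_j^d$. We claim that, outside a null set,
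\begin{equation}\label{eq:spread}
\text{some cell of }D_j(x)\text{ fires}\ \Longrightarrow\ A^\circ\cap B(x,r_j)\subset G .
\end{equation}
Indeed, let $B\subset A\cap B(x,r_j)$ be a rational closed ball. Its points are within distance $2r_j<c_4\sum_{l>j}\rho_l$ of $A_{j+1}$, so $B\subset A_l$ for all large $l$. For such $l$, we have $q_i\ge u:=c_2u_l/8$ on $B$ when $n_l\le i<n_{l+1}$. Since $u_l\to0$, there are arbitrarily large $l$ with $u_l=\max_{l'\ge l}u_{l'}$. For these, and for $n\in I_{l'}$ with $l'\ge l$, we have $uN_n\ge cL_{l'}\ge C_B\log n$. Lemma~\ref{l:persist} applies with $m=n_l$ and $m'=n_{l+1}$, and \eqref{eq:spread} follows.

\textbf{Ignition.} Fix $x\in A$ and $J'\ge J$. Let $F(x)$ be the event that $\Omega_J$ holds and that no cell of $D_j(x)$ fires, for any $j\in[J,J']$. For $i\in I_j$, put
\[
H_i=\{X_i\in D_j(x),\ q_{i-1}(X_i)<u_j\}.
\]
On $H_i$, a cell $Q$ of $D_j(x)$ satisfies $Y_i^Q\ge c_1$, and so fires. Hence no $H_i$ occurs on $F(x)$.

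On the other hand, by \eqref{eq:fed} and \eqref{eq:good}, a cell that is fed at least $k_j/2$ times satisfies $\sum_iY_i^Q>c_3L_j/8\ge c_1$, and so fires. On $F(x)$, each cell $Q$ of $D_j(x)$ is therefore unfed at least $k_j/2$ times. At such a time $i$, the set $Q\cap\{q_{i-1}<u_j\}$ has volume at least $|Q|/2$, and $q_{i-1}\ge\mu_{n_{j+1}}/J$ on it. By \eqref{eq:Rblock}, $r_j\asymp R_i$ for $i\in I_{j+1}$. Thus, on $F(x)$, for every $n\in I_{J'+1}$,
\[
\sum_{j=J}^{J'}\sum_{i\in I_j}\bP(H_i|\cF_{i-1})\ge\frac cJ\sum_{j=J}^{J'}k_j\mu_{n_{j+1}}r_j^d\ge\frac cJ\big(S_n^\mu-S_{n_{J+1}}^\mu\big).
\]
Lemma~\ref{l:chernoff}, applied to the indicators of the $H_i$, yields $\bP(F(x))\le C_J\exp(-cS_n^\mu/J)$, where $C_J$ depends neither on $x$ nor on $J'$.

Suppose that $S_n^\mu$ is unbounded. Letting $J'\to\infty$ and then $J\to\infty$, we obtain from \eqref{eq:spread} that $\bP(x\in G)=1$ for each $x\in A^\circ$. Fubini's theorem gives the first claim of ii).

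For the second, cover $A$ with at most $Cr_{J'}^{-d}$ balls $B(x,r_{J'})$ centred in $A$. Since $r_j\ge r_{J'}$ for $j\le J'$, \eqref{eq:spread} shows that, for all large $n$,
\[
\bP(\Omega_J\cap\{A^\circ\not\subset G\})\le C_J'R_n^{-d}\exp(-cS_n^\mu/J).
\]
If $S_n^\mu/\log(2/R_n)$ is unbounded, the right-hand side tends to $0$ along a subsequence. It remains to let $J\to\infty$.\qed

\subsection{Proof of Proposition~\ref{p:upper}}\label{s:upper}

We argue on a fixed trajectory, and constants may depend on it. By Assumption~\ref{h:K},
\[
\tau_i(s):=\sup_{\|z\|\ge s}K_{b_i}(z)\le Cs^{-d}(1+s/b_i)^{-r}.
\]
Let $e_n(s)=\sum_{i\le n}a_{i,n}(w_i^\eta+2)\tau_i(s)$. Since $(Z_n)$ is bounded, $e_n(s)\le Cs^{-d}$ for all $n$ and $s$, and $e_n(s)\to0$ for fixed $s$.

i) Let $M_n\ge1$ be the smallest integer that bounds all the $w_i\1_{X_i\in U}$, $i\le n$. Then $M_n^\eta\log n/N_n\to0$, and $M_n\le n^{1/\eta}$ for large $n$. Let $\Delta(x)=\operatorname{dist}(x,U^c)$. For $x\in U$ and $s\le\Delta(x)$, only particles at distance at least $s$ from $x$ contribute to $g_n(x)-g_n^{M_n}(x)$. We apply \eqref{eq:noise}, split each convolution in $\tilde g_n^{M_n}(x)$ at distance $s$, and use (P1):
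\begin{equation}\label{eq:up}
g_n(x)\le(1+\varepsilon)\sum_{i\le n}a_{i,n}\sup_{B(x,s)}\big(f^\eta q_{i-1}^{1-\eta}\big)+e_n(s)+o(1).
\end{equation}
The last term does not depend on $x$ or $s$. Since $Z_n\to1$, we also have $q_n\le(1+o(1))g_n+o(1)$ uniformly.

The numbers $\Theta_n=\max_{i\le n}\sup_U\Delta^dq_i$ are finite. Take $s=\Delta(x)/2$ in \eqref{eq:up}. On $B(x,s)$ we have $\Delta\ge s$, hence $q_{i-1}\le\Theta_{n-1}s^{-d}$. Multiplying by $\Delta(x)^d$, and using that $\Delta$ is bounded, we find
\[
\Theta_n\le\max\big(\Theta_{n-1},C(1+\Theta_{n-1}^{1-\eta})\big)
\]
for large $n$. As $\eta>0$, the sequence $(\Theta_n)$ is bounded, and $\ovl q$ is finite on $U$. For small $s$, \eqref{eq:up} now gives
\[
\varlimsup_n\sup_{B(x,s)}q_n\le(1+\varepsilon)\sup_{B(x,2s)}f^\eta\ \Big(\varlimsup_n\sup_{B(x,2s)}q_n\Big)^{1-\eta}.
\]
Letting $s$ and $\varepsilon$ tend to $0$, we get $\ovl q(x)\le f(x)^\eta\ovl q(x)^{1-\eta}$, that is, $\ovl q(x)\le f(x)$.

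ii) By \eqref{eq:w}, Jensen's inequality and Assumption~\ref{h:f}, the expectation of $b_i^{-d}w_i^\eta\1_{\|X_i\|>i^p}$ is $O(i^{1-pr\eta})$. Fix $p$ so large that this is summable. These variables then tend to $0$ almost surely, and
\[
\sup_{\|x\|>n^p+1}g_n(x)\le e_n(1)+\|K\|_\infty\sum_{i\le n}a_{i,n}b_i^{-d}w_i^\eta\1_{\|X_i\|>i^p}\to0 .
\]
With $M_n=\lceil1/(c_0\lambda_n)\rceil$ we have $g_n=g_n^{M_n}$. By \eqref{W2}, the proof of \eqref{eq:up} applies with $s=1$ to all $\|x\|\le n^p+1$. So \eqref{eq:up} holds with $s=1$ on the whole space. It gives $\|q_n\|_\infty\le C(1+\max_{i<n}\|q_i\|_\infty^{1-\eta})$, so the $q_n$ are uniformly bounded. It then gives $q_n(x)\le C\sup_{B(x,1)}f^\eta+o(1)$ uniformly in $x$, which proves the claim.\qed

\subsection{Proof of Theorem~\ref{th:nec}}

In this proof, either $f>0$ everywhere or $q_0=f$, so that $Z_n>0$ for $n\ge1$. We construct the particles as follows. Let $\xi_n$ have density $q_0$ and let $\sigma_n$ be Bernoulli with parameter $\lambda_{n-1}$, all these variables being independent. If $\sigma_n=1$, then $X_n=\xi_n$, and $n$ is called a \emph{root}. Otherwise, $n$ chooses a \emph{parent} $i<n$ with probability $a_{i,n-1}w_i^\eta/Z_{n-1}$, and $X_n$ is drawn from $K_{b_i}(\cdot-X_i)$. The $\sigma$-field $\cF_n$ is enlarged to contain the choices made up to time $n$. A \emph{line of descent} is a sequence of indices, each of which is the parent of the next.

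\begin{lemma}\label{l:lines}
Let Assumptions~\ref{h:f}--\ref{h:reg} hold, with $\int K^{1-\theta}<\infty$. Let $\Gamma$ be the event $\{\int|q_n-f|\to0\}$. Almost surely on $\Gamma$, we have $\varliminf Z_n\ge1$, and there is a random constant $C$ such that every line of descent has at most $CL_j$ members in $I_j$, for every $j$.
\end{lemma}

\begin{proof}
We have $Z_n\ge\sum_ia_{i,n}(w_i\wedge1)$. The terms of this sum are at most $C\gamma_n=o(1/\log n)$. Its compensator is $\sum_ia_{i,n}\int f\wedge q_{i-1}$, which tends to $1$ on $\Gamma$. Lemma~\ref{l:chernoff} gives the first claim.

For $i<n$ in $I_j$, write $i\to n$ for the event that $i$ is the parent of $n$ and $Z_{n-1}\ge1/2$. Given $\cF_{n-1}$, the law of $X_n$ restricted to this event has a density $\pi$ with
\[
\pi\le q_{n-1}\qquad\text{and}\qquad\pi\le2\gamma_iw_i^\eta K_{b_i}(\cdot-X_i).
\]
Recall that $\eta(1-\theta)=\theta$, and note that $\gamma_i^{1-\theta}b_i^{d\theta}=\gamma_iN_i^\theta\asymp L_j/k_j$. Therefore
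\begin{align*}
\bE(w_n^\theta\1_{i\to n}|\cF_{n-1})&=\int\pi\,(f/q_{n-1})^\theta\le\|f\|_\infty^\theta\int\pi^{1-\theta}\le C_1\frac{L_j}{k_j}\,w_i^\theta,\\
\bP(i\to n|\cF_{n-1})&\le\min(1,2w_i^\eta)\le2w_i^\theta .
\end{align*}
Fix $i_0<\dots<i_{\ell+1}$ in $I_j$. Conditioning backwards, we use the second bound once, the first bound $\ell$ times, and finally $\bE w_{i_0}^\theta\le1$. This gives
\[
\bP(i_0\to i_1\to\dots\to i_{\ell+1})\le2(C_1L_j/k_j)^\ell .
\]
There are at most $k_j^{\ell+2}/\ell!$ choices of indices. With $\ell=\lceil e^2C_1L_j\rceil$, the probability that $I_j$ contains such a chain is at most $2k_j^2(eC_1L_j/\ell)^\ell\le2n_j^2e^{-\ell}$. This is summable in $j$. The Borel--Cantelli lemma and the first claim give the result for large $j$. The remaining values of $j$ are absorbed in the constant.
\end{proof}

Let $K$ be supported in $B(0,\varrho)$.

\textbf{Cases i) and ii) when $R_n\to0$.} Let $f>0$ everywhere, and let $q_0$ vanish at infinity. For an integer $k\ge\sqrt d$ and $n\ge0$, let $B_n=B(\xi_{n+1},kR_n)$ if $\sigma_{n+1}=1$, and $B_n=\emptyset$ otherwise. These sets are independent. Put $U_k=\bigcup_nB_n$.

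Suppose that $i$ descends from the root $m$. The kernel placed at $X_i$ vanishes outside $B(X_m,\varrho\sum_lb_l)$, where $l$ runs over the line from $m$ to $i$. On $\Gamma$, Lemma~\ref{l:lines} and \eqref{eq:Rblock} bound this radius by $CR_m$, with a random constant $C$. Hence, almost surely on $\Gamma$,
\begin{equation}\label{eq:confine}
\text{there is $k$ such that all the $g_n$ vanish outside }U_k .
\end{equation}

If \eqref{E1} fails, then $\bE|U_k|\le Ck^d\sup_nS_n<\infty$. So $\int_{U_k^c}f>0$ almost surely, for every $k$. But \eqref{eq:confine} gives $\int_{U_k^c}q_n\le\lambda_n\to0$. Thus $\bP(\Gamma)=0$.

Suppose now that \eqref{E2} fails, so that $S_n\le C\log(2/R_n)$. We fix $k$ and show, by Billard's method, that $U_k\ne\bR^d$ almost surely. Let $\delta>0$ be small. Choose a closed unit cube $A$ such that $q_0\le\delta$ within distance $k$ of $A$. For distinct $x,y\in A$, put $p_n(x)=\bP(x\in B_n)$ and $p_n(x,y)=\bP(x,y\in B_n)$. Then $p_n(x)\le C_k\delta\lambda_nR_n^d\le1/2$, and $p_n(x,y)=0$ unless $2kR_n\ge\|x-y\|$. Using the bound on $S_n$ at the last such $n$, we get
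\[
\sum_np_n(x,y)\le C_k'\delta\log\frac{4k}{\|x-y\|}.
\]
The variable
\[
V_m=\int_A\prod_{n\le m}\frac{\1_{x\notin B_n}}{1-p_n(x)}\,dx
\]
has mean $1$. Since $\bP(x\notin B_n,y\notin B_n)\le(1-p_n(x))(1-p_n(y))+p_n(x,y)$,
\[
\bE V_m^2\le\int_A\int_A\exp\Big(4\sum_np_n(x,y)\Big)dx\,dy\le\int_A\int_A\Big(\frac{4k}{\|x-y\|}\Big)^{4C_k'\delta}dx\,dy=:v(\delta).
\]
By the Cauchy--Schwarz inequality, $\bP(A\not\subset\bigcup_{n\le m}B_n)\ge\bP(V_m>0)\ge1/v(\delta)$. As $A$ is compact and the $B_n$ are open, $\bP(A\not\subset U_k)\ge1/v(\delta)$. Finally $v(\delta)\to1$ as $\delta\to0$, so $U_k\ne\bR^d$ almost surely.

Locally uniform convergence implies $\Gamma$, by Scheff\'e's lemma. By \eqref{eq:confine}, there is then a point $x$ at which $q_n(x)=\lambda_nq_0(x)\to0$, although $f(x)>0$. So locally uniform convergence has probability $0$.

\textbf{A target with many components.} The remaining cases rest on one example. Let $e$ be a unit vector and $O_j=B(2^{-j}e,2^{-j-3})$ for $j\ge1$. Each $O_j$ is at distance at least $2^{-j-2}$ from the others. Let $O_0$ be a ball at distance more than $\varrho b_1$ from all of them. Choose integers $t_j\ge j$ with $\varrho b_{t_j}<2^{-j-2}$. Let $\varphi_j$ be a smooth density with $\{\varphi_j>0\}=O_j$, and set
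\[
f=q_0=\sum_{j\ge0}m_j\varphi_j .
\]
The $m_j$ are positive and sum to $1$. We take them so small, for $j\ge1$, that $f$ is smooth and $\sum_{j\ge1}m_jt_j\le1/10$. This pair is admissible.

Let $T_j=\inf\{n:\sigma_n=1,\ \xi_n\in O_j\}$. The event $E=\{T_j>t_j\text{ for all }j\ge1\}$ has probability at least $9/10$. We claim that on $E$, for $j\ge1$,
\begin{equation}\label{eq:empty}
g_n=0\text{ on }O_j\text{ for all }n<T_j .
\end{equation}
Suppose that this holds at all times before $n$. Then, up to time $n$, a particle can enter $O_l$, $l\ge1$, only at a time $i\ge T_l>t_l$. Its kernel then vanishes on all the other balls. Kernels centred in $O_0$ do not reach these balls, and particles outside $\bigcup_{l\ge0}O_l$ have weight $0$. So \eqref{eq:empty} holds at time $n$.

Assume first that $\sum\lambda_n<\infty$. Then $\bP(T_j<\infty)\le m_j\sum\lambda_n<1/2$ for a large $j$. With positive probability, $q_n=\lambda_nf$ on $O_j$ for all $n$, and every mode of convergence in the theorem fails. This settles i) and ii) when $R_n\equiv1$, as well as iii) and iv) when $\sum\lambda_n<\infty$.

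Assume now that $\sum\lambda_n=\infty$, so that the $T_j$ are finite almost surely. Let $s_j$ be the first integer with $m_j\sum_{n<s_j}\lambda_n\ge3$; this quantity is then at most $4$. As $Z_n$ is independent of $(\sigma_{n+1},\xi_{n+1})$ and $\bE Z_n\le1$,
\[
\bP(Z_{T_j-1}>80)\le\bP(T_j>s_j)+\sum_{n<s_j}m_j\lambda_n\bP(Z_n>80)\le e^{-3}+\frac4{80}\le\frac1{10}.
\]
So, with probability at least $8/10$, the event $E$ holds and $Z_{T_j-1}\le80$ for infinitely many $j$. At these times $n=T_j$, \eqref{eq:empty} gives $w_n=1/\lambda_{n-1}$. With $y_n=\gamma_n\lambda_{n-1}^{-\eta}$, it follows that
\[
q_n\ge(1-\lambda_n)\frac{y_n}{80+y_n}K_{b_n}(\cdot-X_n).
\]
Recall that $\gamma_n/\gamma_{n-1}\to1$. In case iii), $y_n\ge c$. So $q_n$ gives a fixed mass to a ball of vanishing radius, and cannot converge in $L_1$. In case iv), $y_nb_n^{-d}\ge c$. So $q_n(X_n)\ge c$ at these times, while $f(X_n)\to f(0)=0$.\qed

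\subsection{Proof of Theorem~\ref{th:gauss}}

Assumptions~\ref{h:K} and \ref{h:reg} and condition \eqref{W1} hold, and $a_{i,n}=1/(n+n_0)$. With $\zeta=\beta-\theta(1-d\beta)$, the inequality $\beta\le\beta_c$ is equivalent to $\zeta\le0$. Also $1-d\zeta=(1-d\beta)(1+d\theta)$.

i) Here $R_n\equiv1$. The particles are drawn from $q_0$ as long as $Z_n=0$, so almost surely $w_i>0$ for some $i$. For large $n$, Proposition~\ref{p:noise} gives
\[
q_n\ge g_n/4\ge\frac{w_i^\eta K_{b_i}(\cdot-X_i)}{4(n+n_0)} .
\]
As $K$ is positive, Proposition~\ref{p:explore}-ii) applies with $\mu_n=1/(n+1)$, and $\{f>0\}\subset G$. Steps 3 and 4 of the proof of Theorem~\ref{th:main} conclude.

ii) Here $R_n\asymp n^{-\zeta}$. If $\kappa\le1-d\zeta$, then \eqref{E1} holds and Theorem~\ref{th:main} applies. Suppose that $\kappa>1-d\zeta$, and work on the event $\Gamma$ of Lemma~\ref{l:lines}, with random constants. Let $B_i'=B(X_i,b_i\log(i+1))$. The kernel placed at $X_i$ has mass $O(i^{-2})$ outside $B_i'$, and $\sum_ii^{-2}w_i^\eta$ has a finite mean. Therefore
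\begin{equation}\label{eq:long}
\frac1{Z_n}\sum_{i\le n}a_{i,n}w_i^\eta\int_{(B_i')^c}K_{b_i}(x-X_i)\,dx\le\frac Cn .
\end{equation}
Call $m$ a \emph{founder} if it is a root, or if its parent $i$ satisfies $X_m\notin B_i'$. By \eqref{eq:long}, the conditional probability that $n+1$ is a founder is at most $\lambda_n+C/n$.

Let $m$ be the last founder on the line leading to $i$, and let $R_m'=m^{-\zeta}\log(m+1)$. By Lemma~\ref{l:lines}, the sum of the $b_l\log(l+1)$ along the line from $m$ to $i$ is at most $CR_m'$. Hence $B_i'\subset B(X_m,CR_m')$. Now $\sum_n(\lambda_n+1/n)(R_{n+1}')^d<\infty$. A series of nonnegative adapted terms converges almost surely on the event where its compensator does. So the sum of $(R_m')^d$ over the founders is finite, and $U=\bigcup_iB_i'$ has finite volume. By \eqref{eq:long}, $\int_{U^c}q_n\to0$, whereas $\int_{U^c}f>0$. Thus $\bP(\Gamma)=0$.\qed

\subsection{Proof of Theorem~\ref{th:sub}}

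Let $\cF_n$ contain everything drawn up to $X_n$, but not the indices that define $q_n^*$. With $\delta_n=\|K\|_\infty/(\ell_nb_n^d)\to0$,
\[
\bE(q_n^*(x)|\cF_n)=q_n(x),\qquad\operatorname{Var}(q_n^*(x)|\cF_n)\le\delta_nq_n(x).
\]
The bounds \eqref{eq:w} still hold, and so does \eqref{eq:Phi} with
\[
\Phi_n^M=\bE\big(\min(f^\eta(q_n^*)^{1-\eta},M^\eta q_n^*)\,\big|\,\cF_n\big).
\]
Property (P1) follows from Jensen's inequality. Let $f(x)\ge\phi$ and $q_n(x)\ge u>0$. The variable $V=uq_n^*(x)/q_n(x)$ is at most $q_n^*(x)$. Its conditional mean is $u$, and its conditional variance is at most $u\delta_n$.

Let $t=\phi/M$. If $u\le t$ and $\delta_n\le t$, the inequality $V\wedge t\ge V-V^2/(4t)$ gives
\[
\Phi_n^M(x)\ge M^\eta\,\bE(V\wedge t|\cF_n)\ge M^\eta\Big(u-\frac{u^2+u\delta_n}{4t}\Big)\ge\frac{M^\eta u}2 .
\]
This is (P2). If $u=v$ and $M\ge\phi/v$, then
\[
\Phi_n^M(x)\ge\phi^\eta v^{1-\eta}\,\bE(1\wedge(V/v)|\cF_n)\ge\phi^\eta v^{1-\eta}\big(1-\sqrt{\delta_n/v}\big).
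\]
This is (P3). Under \eqref{D}, the proof of Theorem~\ref{th:main} consists of Proposition~\ref{p:noise}, Lemma~\ref{l:persist}, Step 3, and Proposition~\ref{p:upper} with the weights bounded through \eqref{eq:w}. These use the law of the particles only through \eqref{eq:w}, \eqref{eq:Phi} and (P1)--(P3). The first assertion follows.

Given $\cF_n$, the variable $q_n^*(x)-\lambda_nq_0(x)$ is a sum of independent terms in $[0,\delta_n]$. As a function of $x$, it is $Cn^2$-Lipschitz. Lemma~\ref{l:chernoff}, on a grid of mesh $n^{-3}$, shows that on any compact set, almost surely for large $n$,
\[
|q_n^*-q_n|\le\varepsilon q_n+C_\varepsilon\delta_n\log n+C/n .
\]
This proves the second assertion.\qed

\section{Technical results}\label{s:tech}

The following inequality is a form of the classical bounds of \cite{Freedman}.

\begin{lemma}\label{l:chernoff}
Let $Y_1,\dots,Y_n$ be adapted to a filtration $(\cF_i)$, with values in $[0,m]$ for a constant $m>0$. Let $\Sigma=\sum_iY_i$, and let $\tilde\Sigma=\sum_i\bE(Y_i|\cF_{i-1})$ be its compensator. For $\varepsilon\in(0,1]$, $t>0$ and either sign,
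\[
\bP\big(\pm(\Sigma-\tilde\Sigma)\ge\varepsilon\tilde\Sigma+mt/\varepsilon\big)\le e^{-t}.
\]
\end{lemma}

\begin{proof}
We may take $m=1$. For $y\in[0,1]$, we have $e^{\pm\varepsilon y}\le1+(\pm\varepsilon+\varepsilon^2)y$. Hence
\[
\bE(e^{\pm\varepsilon Y_i}|\cF_{i-1})\le\exp\big((\pm\varepsilon+\varepsilon^2)\bE(Y_i|\cF_{i-1})\big).
\]
By successive conditioning, $\exp(\pm\varepsilon(\Sigma-\tilde\Sigma)-\varepsilon^2\tilde\Sigma)$ has mean at most $1$. Markov's inequality concludes.
\end{proof}

\end{document}
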